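\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Th]{Remark}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\av}{\operatorname*{av}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title[Samplers with prescribed moments]{Mixing time of Gibbs samplers with prescribed moments and conditional tests of fit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact tests of fit require sampling $n$ independent variables conditioned on the sum of a vector valued statistic. The standard Markov chain moves a few coordinates at a time and keeps the sum fixed. For Neyman's smooth test it moves five coordinates and preserves four moments. We prove that for every real analytic exponential family on a compact connected manifold this chain mixes in total variation in order $n\log n$ steps, from all starting points outside a set of exponentially small measure. The order is optimal. Blocks of $d+1$ coordinates suffice for $d$ constraints, and both heat bath and Metropolis updates are allowed. The proof rests on an asymptotically sharp subadditivity of entropy for the conditioned measure, and on a recursion which uses it only at typical values of the sum.
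\end{abstract}
\maketitle

\section{Introduction}

In an exponential family the law of a sample given its sufficient statistic does not depend on the parameter. Simulating from this law gives exact tests of fit, see \cite{LOS,BJ}. For continuous data the law lives on a submanifold of high dimension. Diaconis, Holmes and Shahshahani \cite{DHS} developed Markov chains for sampling on such manifolds, and noted that evaluating the running time is an open research problem. Their example of Neyman's smooth test concerns samples in $[0,1]^n$ with the first four power sums prescribed. The chain moves five coordinates along the curve on which these sums are constant, and it is shown in \cite{DHS} that any two states communicate. Chains of the same type were recently proposed in \cite{MA}, with an $n\log n$ estimate for the relaxation of expected values in some explicit families.

Sharp bounds are known when the constraint has a special structure. For Kac's walk on the sphere the spectral gap is computed in \cite{CCL}, the mixing time is of order $n\log n$ \cite{PS1}, and cutoff from a coordinate vector is proved in \cite{JM}. The simplex is treated in \cite{S}. Uniform entropy inequalities are known for one linear conservation law \cite{LY,MO} and for recombination models on finite spaces \cite{CP}. For several nonlinear constraints, and in particular for the five point chain, we know of no earlier bound on the total variation mixing time as a function of $n$. A spectral gap would not provide one, because the chain started at a point has a singular law. Even from a density of size $e^{O(n)}$, a gap of order $1/n$ gives only $O(n^2)$ steps. Here we determine the order of the mixing time for a general class of constraints.

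\subsection{Setup}
Let $M$ be a compact connected Riemannian manifold of dimension $k\ge1$, possibly with boundary. Let $\mu$ be a probability measure on $M$ with a smooth positive density, and let $\phi:M\to\bbR^d$ be smooth. For a tuple $z=(z_1,\dots,z_j)$ and $\theta\in\bbR^d$ set
\[
\Phi(z)=\sum_i\phi(z_i),\qquad L(z)\theta=\big(\nabla(\theta\cdot\phi)(z_i)\big)_{i\le j},\qquad \sigma(z)=\min_{|\theta|=1}|L(z)\theta| .
\]
Thus $L(z)$ is the adjoint of $D\Phi(z)$. We call $z$ \emph{regular} if $\sigma(z)>0$. Our only assumption is that for some integer $r$ and some $\alpha>0$
\begin{equation}\label{A}
\mu^r(\sigma\le\eta)\le C\eta^\alpha\qquad\text{for all }\eta>0 .
\end{equation}
Suppose that $M$ and $\phi$ are real analytic up to the boundary and that $1,\phi_1,\dots,\phi_d$ are linearly independent. Then a regular $d$-tuple exists, and \eqref{A} holds for every $r$ for which a regular $r$-tuple exists. This is the standard sublevel estimate for a nonzero analytic function, applied in charts to the sum of the squared $d\times d$ minors of $D\Phi$.

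Let $\lambda_{j,s}=\delta(\Phi(z)-s)\,\mu^j(dz)$ be the coarea measure on the regular part of the \emph{fibre} $\{\Phi=s\}\subset M^j$. It is the surface measure multiplied by the density of $\mu^j$ and divided by the Jacobian of $\Phi$. Its total mass is denoted by $p_j(s)$. For $j\ge r$ the function $p_j$ is the density of $\Phi$, and
\[
\nu_{j,s}=\lambda_{j,s}/p_j(s)
\]
is the conditional law of the sample. We fix a compact subset $\cK$ of the interior of the convex hull of $\phi(M)$, and write $\nu=\nu_{n,s}$ with $s\in n\cK$. We shall see that $0<p_n(s)<\infty$ for large $n$.

A \emph{$\delta$-anchor} of a tuple $z$ is a set $R$ of at most $r$ indices such that $\sigma(z_R)\ge\delta$ and $\dist(z_i,\partial M)\ge\delta$ for $i\in R$.

\subsection{The process and main results}
Fix a block size $\ell\ge r+1$. A \emph{rule} is a symmetric function $\kappa(z,z')\ge0$ of two points in the same fibre of $M^\ell$, with $\int\kappa(z,z')\lambda_{\ell,\Phi(z)}(dz')\le1$. We consider two kinds of rules.
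\begin{itemize}
\item The \emph{heat bath} rule is $\kappa(z,z')=1/p_\ell(\Phi(z))$, with $\kappa=0$ if $p_\ell(\Phi(z))\in\{0,\infty\}$.
\item A \emph{local} rule is a bounded rule with the following property. For each $\delta>0$ there is $c>0$ such that $\kappa(z,z')\ge c$ whenever $z$ has a $\delta$-anchor and $\dist(z,z')\le c$.
\end{itemize}
For $A\subset[n]$ with $|A|=\ell$, the kernel $P_A$ replaces $x_A$ by $z'$ according to $\kappa(x_A,z')\lambda_{\ell,\Phi(x_A)}(dz')$. With the remaining probability the move is \emph{rejected} and $x$ is unchanged. The sampler is
\[
P=\av_{|A|=\ell}P_A ,
\]
where $\av$ denotes the uniform average. Each $P_A$ is reversible for $\nu$.

\begin{Th}\label{main}
Assume \eqref{A}. Fix $\ell\ge r+1$, a heat bath or local rule, and $K\ge1$. There are $C,n_0<\infty$ such that for $n\ge n_0$ and $s\in n\cK$ there is a subset $\cX$ of the fibre with $\nu(\cX)\ge1-e^{-Kn}$ and
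\[
\|P^t(x,\cdot)-\nu\|_{TV}\le\varepsilon\qquad\text{for all } x\in\cX,\quad e^{-n/2}\le\varepsilon\le\tfrac12,\quad t\ge Cn\log(n/\varepsilon).
\]
Conversely, if $a<1$ is fixed and $t\le a\,\ell^{-1}n\log n$, this distance tends to $1$, uniformly over all starting points.
\end{Th}

The main step is a contraction of entropy. Write
\[
\Psi(u,a)=u\log(u/a)-u+a,\qquad \Ent f=\nu[\Psi(f,\nu(f))].
\]

\begin{Th}\label{entropy}
Under the same assumptions there are $c,C,n_0$ such that for $n\ge n_0$ and $s\in n\cK$ there is a set $\cD$ with $\nu(\cD)\le e^{-Kn}$, and every bounded probability density $f$ satisfies
\[
\Ent(Pf)\le\Big(1-\frac cn\Big)\Ent f+Cn^2\,\nu\big[\one_{\cD}\Psi(f,1)\big].
\]
For the heat bath rule with $\ell\ge\ell_0(M,\mu,\phi,\cK)$ one can take $\cD=\emptyset$.
\end{Th}

\subsection{Applications}
\emph{Neyman's smooth test.} Take $M=[0,1]$, $\mu$ uniform and $\phi(x)=(x,\dots,x^d)$. Then $r=d$, and Theorem \ref{main} applies to blocks of size $d+1$. This is the smallest size that can do more than permute the sample. For $d=4$ we obtain the five point Gibbs sampler of \cite{DHS}.

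Here is a Metropolis version. Choose an index $i$ in the block and shift $z_i$ by a uniform element of $[-a,a]$. Solve for the other $d$ coordinates and put them in random order, rejecting if there is no solution in $[0,1]^{d+1}$. Accept with probability $1\wedge\Delta_i(z)/\Delta_i(z')$, where $\Delta_i$ is the absolute Vandermonde determinant of the coordinates other than $i$. This is a local rule, since
\[
\kappa(z,z')=\frac1{2a(d+1)}\sum_i\one_{\{|z_i-z_i'|\le a\}}\,\Delta_i(z)\wedge\Delta_i(z').
\]

\emph{Starting from the data.} Suppose that the data are i.i.d.\ with a bounded density $g$ with respect to $\mu$, not necessarily in the family being tested. By \eqref{A} the mean of $\phi$ under $g$ is interior to the convex hull. Take for $\cK$ a neighbourhood of it, and take $K>\log\|g\|_\infty$. Then the data belong to $\cX$ with probability $1-e^{-\Omega(n)}$. So, under the null hypothesis and under such alternatives, $O(n\log n)$ steps from the data produce an almost exact and conditionally independent copy from $\nu$.

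\emph{Other constraints.} The theorem covers the von Mises--Fisher and Bingham families on spheres. If $\phi$ lists the spherical harmonics of degrees $1,\dots,t$ and $s=0$, it covers the conditional law on spherical $t$-designs. With the harmonics of degree $2$ alone one gets unit norm tight frames.

\begin{remark}
An exceptional set is needed in Theorem \ref{main}. For $d=4$, a sample taking exactly three values in $(0,1)$ has interior moments, but the Metropolis chain above never leaves it. Compactness of $M$ is used throughout, so the Gamma family, the other testing example in \cite{DHS}, is not covered. We do not identify the constant in front of $n\log n$.
\end{remark}

\subsection{Some ideas for the proof}
We decompose the entropy by conditioning on one coordinate at a time. This is the entropy form of the recursion of Carlen, Carvalho and Loss \cite{CCL}; compare also \cite{LY,CLV}. The recursion loses only a constant factor if, for $j$ variables, the entropies of the marginals add up to at most $1+O(j^{-\delta})$ times the total entropy. On the sphere the best constant in this inequality is $2$ \cite{CLL}. We show that for a bounded statistic with interior mean it is $1+O(j^{-1/8})$. Its quadratic analogue for a lattice gas was proved by Caputo and Martinelli \cite{CM}. From their work we take the technique of a Fourier expansion in which the conserved quantity appears with a favourable sign.

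Conditioning can drive the mean of the remaining variables to the boundary, where we have no estimate. However, for \emph{every} configuration a random block has a typical mean with high probability. Averaging over random pinnings is also used in \cite{AJKPV}. Here we charge the entropy of atypical blocks to blocks of larger size, and absorb it in the final bound.

Finally, the chain started at a point must first acquire a density. As in the work of Pillai and Smith on $SO(n)$ \cite{PS2}, this comes down to quantitative surjectivity of a random Jacobian. Entropy decay lets us afford a density as large as $\exp(n^6)$, so that counting dimensions is enough.

The paper is organized as follows.
\begin{enumerate}[(i)]
\item In Section 2 we prove the subadditivity of entropy.
\item In Section 3 we reduce to blocks of bounded size.
\item In Section 4 we pass to blocks of size $\ell$ and prove Theorem \ref{entropy}.
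\item In Section 5 we prove Theorem \ref{main}.
\end{enumerate}
Constants $c,C$ may change from line to line. They never depend on $n,j,s$ or $f$.

\section{Subadditivity of entropy on a fibre}

\subsection{Technical bounds}
For $j\ge d+2r$, every $s$, and every $B\subset[j]$ with $|B|\ge r$,
\begin{equation}\label{fubini}
\lambda_{j,s}(dx)=\mu^{j-|B|}(dx_{B^c})\,\lambda_{|B|,\,s-\Phi(x_{B^c})}(dx_B).
\end{equation}
This is the usual formula for coarea measures on the set where $x_B$ is regular, so we only need this set to have full measure. Let $R\subset B$ have size $r$. Near a regular point we can solve the constraint for coordinates of at most $d$ of the points, and the other points are free variables. By \eqref{A}, almost everywhere some $r$ free points outside $R$ form a regular tuple. Solving for these instead makes $x_R$ free, hence almost everywhere regular. By \eqref{fubini}, $p_j=p_i*p_{j-i}$ at every point when $i,j-i\ge r$.

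Let $\cK'$ be a compact neighbourhood of $\cK$ in the interior of the convex hull of $\phi(M)$. For $\rho\in\cK'$ there is a unique exponential tilt $\mu_\rho\propto e^{\theta\cdot\phi}\mu$ with mean $\rho$, and $\theta$ is continuous in $\rho$. Replacing $\mu$ by $\mu_\rho$ does not change $\nu_{j,s}$. Let $\Sigma$ be the covariance of $\phi$ under $\mu_\rho$, and set
\[
\chi(\xi)=\mu_\rho\big(e^{i\xi\cdot(\phi-\rho)}\big),\qquad \gamma(\xi)=e^{-\xi\cdot\Sigma\xi/2}.
\]
Fix a smooth $\beta:M\to[0,1]$ comparable to $1\wedge\dist(\cdot,\partial M)$.

\begin{Le}\label{fourier}
Uniformly in $\rho\in\cK'$ we have $|\chi(\xi)|\le(1+|\xi|^2)^{-c}$. Moreover, for large $j$ and $p=0,1,2$,
\begin{equation}\label{moments}
\int|\xi|^p|\chi|^j\,d\xi\le Cj^{-\frac{d+p}2},\qquad \int|\xi|^p|\chi^j-\gamma^j|\,d\xi\le Cj^{-\frac{d+p+1}2}.
\end{equation}
\end{Le}

\begin{proof}
On $M^r$ put $F=\xi\cdot\Phi/|\xi|$, $w=\prod_i\beta(z_i)^2$ and $Y=w\nabla F/(w|\nabla F|^2+\eta^2)$. Since $|\nabla F|\ge\sigma$, \eqref{A} shows that $1-Y\cdot\nabla F$ has $L^1$ norm at most $C\eta^{c}$. The field $Y$ vanishes on the boundary and has $C^1$ norm at most $C\eta^{-4}$. Integration by parts gives
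\[
|\chi(\xi)|^r\le C\eta^c+C\eta^{-4}|\xi|^{-1}.
\]
The choice $\eta=|\xi|^{-1/5}$ yields polynomial decay. Since $\Phi$ has a density under $\mu^r$, the matrix $\Sigma$ is nondegenerate and $|\chi(\xi)|<1$ for $\xi\ne0$. The first claim follows by compactness. For \eqref{moments} use also $|\chi-\gamma|\le C|\xi|^3$, which gives $|\chi^j-\gamma^j|\le Cj|\xi|^3(1+|\xi|^2)^{-c(j-1)}$.
\end{proof}

For large $j$ it follows that $p_j$ is continuous and is given by Fourier inversion, and that
\[
D_j:=\int\chi^j\,d\xi\asymp j^{-d/2}.
\]
By \eqref{fubini}, the marginal of $\nu_{j,j\rho}$ on a set $B$ with $|B|\le j/2$ has density $D_j^{-1}\int\chi^{j-|B|}e^{i\xi\cdot(\Phi(x_B)-|B|\rho)}d\xi$ with respect to $\mu_\rho^{|B|}$. Therefore
\begin{equation}\label{marg}
\nu_{j,j\rho}(x_B\in\cdot\,)\le C\mu_\rho^{|B|},\qquad\quad \frac{d\nu_{j,j\rho}(x_1\in\cdot\,)}{d\mu_\rho}=1+O(1/j).
\end{equation}
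For the second estimate, write $e^{i\xi\cdot(\phi-\rho)}-\chi=i\xi\cdot(\phi-\rho)+O(|\xi|^2)$, and use \eqref{moments} together with $\int\xi\,\gamma^{j-1}d\xi=0$.

\subsection{The subadditivity estimate}

\begin{Pro}\label{sub}
Let $j$ be large, $\rho\in\cK'$ and $\pi=\nu_{j,j\rho}$. For every $f$ bounded above and away from zero,
\[
\sum_{i=1}^j\Ent_\pi\big(\pi[f\,|\,x_i]\big)\le\big(1+Cj^{-1/8}\big)\Ent_\pi f .
\]
\end{Pro}

\begin{proof}
Assume $\pi(f)=1$. We write $\mu$ for $\mu_\rho$ and $\phi$ for $\phi-\rho$. Let $H_i$ be the $i$-th summand, and let $I$ consist of the $\lceil j^{7/8}\rceil$ indices with the smallest $H_i$. Set $u_i=0$ for $i\in I$, and $u_i(x_i)=\pi[f|x_i]-1$ otherwise. The variational formula for entropy gives
\begin{equation}\label{var}
\Ent_\pi f\ge\Big(1-\frac{|I|}j\Big)\sum_iH_i-\log Z,\qquad Z=\pi\Big[\prod_i(1+u_i)\Big].
\end{equation}
Put $a_i=\pi|u_i|\le2$ and $Q=\sum a_i^2$. Pinsker's inequality gives $Q\le2\sum H_i$, so it suffices to prove
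\begin{equation}\label{claim}
\log Z\le Cj^{-1/8}Q .
\end{equation}

Let $v_i(\xi)=\mu(u_ie^{i\xi\cdot\phi})$ and $y_i=\mu(u_i\phi)$. Since $\pi(u_i)=0$, \eqref{marg} gives $|\mu(u_i)|\le Ca_i/j$. Hence $|v_i|+|y_i|\le Ca_i$ and
\begin{equation}\label{vi}
v_i=i\,y_i\cdot\xi+O\big(a_i(|\xi|^2+j^{-1})\big),\qquad |\chi+tv_i|\le1+C/j\quad(0\le t\le1).
\end{equation}
Fourier inversion is justified by the factor $\chi^{|I|}$, and gives
\[
Z=D_j^{-1}\int\prod_i(\chi+v_i)\,d\xi,\qquad D_j^{-1}\int\chi^{j-1}v_i\,d\xi=\pi(u_i)=0 .
\]
In particular $Z\le Cj^{d/2}$, which proves \eqref{claim} when $Q\ge j^{1/2}$.

Assume now $Q\le j^{1/2}$. We have
\[
Z-1=D_j^{-1}\int F\,d\xi,\qquad F=\prod_i(\chi+v_i)-\chi^j-\chi^{j-1}\sum_iv_i .
\]
Note that $\sum a_i\le\sqrt{jQ}$. Taylor's formula for $t\mapsto\prod(\chi+tv_i)$ gives $|F|\le CjQ|\chi|^{|I|}$. By Lemma \ref{fourier}, the region $|\xi|>j^{-3/8}$ therefore contributes at most $CQe^{-cj^{1/8}}$ to $Z-1$.

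On the region $|\xi|\le j^{-3/8}$ set $y=\sum y_i$, so that $|y|\le C\sqrt{jQ}$. By \eqref{vi},
\[
\sum_i\frac{v_i}\chi=i\,y\cdot\xi+E_1,\qquad \prod_i\Big(1+\frac{v_i}\chi\Big)=e^{iy\cdot\xi+E_1+E_2},
\]
where $|E_1|\le C\sqrt Q\,j^{-1/4}$ and $|E_2|\le CQj^{-3/4}$. Both errors are bounded. With $F_0=e^{iy\cdot\xi}-1-iy\cdot\xi$ we obtain
\[
\big|\chi^{-j}F-F_0\big|\le C\big(|y||\xi||E_1|+|E_1|^2+|E_2|\big)\le CQj^{-1/8}.
\]
Since $|F_0|\le CjQ|\xi|^2$, \eqref{moments} lets us replace $\chi^j$ by $\gamma^j$ in the integral of $\chi^jF_0$, and extend it to $\bbR^d$, at the cost $CQj^{-1/2}D_j$. The remaining term has the right sign:
\[
\int\gamma^jF_0\,d\xi=\Big(e^{-y\cdot\Sigma^{-1}y/(2j)}-1\Big)\int\gamma^j\,d\xi\le0 .
\]
Thus $Z\le1+CQj^{-1/8}$, and \eqref{claim} follows.
\end{proof}

\section{Reduction to blocks of bounded size}

In this section and the next, $f$ is bounded above and away from zero. The general case of Theorem \ref{entropy} follows by adding a constant and passing to the limit.

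\subsection{Elementary entropy bounds}
We use the inequalities
\begin{gather}
(\sqrt u-\sqrt a)^2\le\Psi(u,a)\le C\big(1+\log_+(u/a)\big)(\sqrt u-\sqrt a)^2,\label{psi}\\
\Psi(u,a)\le(u-a)^2/a.\notag
\end{gather}
We also use that, for any probability measure $\pi$ and $a=\pi(f)$,
\begin{equation}\label{pyth}
\pi[\Psi(f,a')]=\pi[\Psi(f,a)]+\Psi(a,a').
\end{equation}

\begin{Le}\label{centre}
Let $a=\pi(f)$, $a'>0$, $0<\epsilon\le1/4$, and let $D$ be an event.
\begin{enumerate}[(a)]
\item If $\pi(D)\le\epsilon$ or $\pi(D)=1$, then
\[
\pi[\one_D\Psi(f,a)]\le C\log(1/\epsilon)\big\{\pi[\one_D\Psi(f,a')]+\epsilon\Psi(a,a')\big\}.
\]
\item If $\pi(D)\le1/2$, then $\Ent_\pi f\le\inf_{u>0}\pi[\one_{D^c}\Psi(f,u)]+9\,\pi[\one_D\Psi(f,a)]$.
\end{enumerate}
\end{Le}

\begin{proof}
(a) If $\pi(D)=1$, use \eqref{pyth}. Assume $\pi(D)\le\epsilon$.

If $a\le\epsilon a'$, then $\Psi(f,a)\le\Psi(f,a')+f\log(a'/a)$. The integral of the last term is at most $\epsilon a'\log(1/\epsilon)$, and $a'\le C\Psi(a,a')$.

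If $a>\epsilon a'$, it is enough to integrate over $D$ the pointwise bound
\[
\Psi(u,a)\le C\log(1/\epsilon)\big[\Psi(u,a')+\Psi(a,a')\big].
\]
For $u\le4\max(a,a')$ this follows from \eqref{psi}. For larger $u$ we have $\Psi(u,a)\le u\log(u/a')+u\log(1/\epsilon)$ and $u\le u\log(u/a')\le C\Psi(u,a')$.

(b) Let $u=\pi[f|D^c]$. By \eqref{pyth},
\[
\Ent_\pi f=\pi[\one_{D^c}\Psi(f,u)]+\pi(D^c)\Psi(u,a)+\pi[\one_D\Psi(f,a)],
\]
and $u$ attains the infimum in the statement. Writing $f-a=(\sqrt f-\sqrt a)(\sqrt f+\sqrt a)$ and applying Schwarz' inequality gives
\[
\pi(D^c)^2(u-a)^2=\pi[\one_D(f-a)]^2\le4a\,\pi[\one_D\Psi(f,a)].
\]
So the middle term is at most $8\,\pi[\one_D\Psi(f,a)]$.
\end{proof}

\subsection{Typical blocks}\label{typ}
Let $\epsilon_0>0$ be small. By \eqref{A} there is $\delta'>0$ such that the $r$-tuples which have $\sigma<2\delta'$, or a point within $2\delta'$ of $\partial M$, have $\mu^r$ measure less than $\epsilon_0^r$. Partition $M$ into finitely many Borel cells. Take them so small that moving the points of an $r$-tuple within their cells changes $\sigma$, and the distances to $\partial M$, by at most $\delta'$. Let $\cW$ be the finite family of all unions $W$ of cells with $\mu(W)\le\epsilon_0$. With $\delta=\delta'/\sqrt r$ we have:
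\begin{equation}\label{anchor}
\text{a tuple contained in no $W\in\cW$ has a $\delta$-anchor.}
\end{equation}
Indeed, the union $U$ of the cells it meets has $\mu(U)>\epsilon_0$, so $U^r$ contains a point outside the small set above. Replace each entry of that point by a point of our tuple in the same cell, and discard repetitions.

By \eqref{marg} and a union bound, for $\rho'\in\cK'$ and large $j$,
\begin{equation}\label{spread}
\nu_{j,j\rho'}\big(\text{some $W\in\cW$ contains more than $j/8$ points}\big)\le C|\cW|\,2^j(C\epsilon_0)^{j/8}.
\end{equation}
We fix $\epsilon_0$, depending on $K$, so that the right side is at most $e^{-Kj}$ for large $j$.

Write $s=n\rho$. Set $t_j=j^{-1/4}$ for $j<n$ and $t_n=0$. If $|B|=j$, we call $x_B$ \emph{typical} when
\[
|\Phi(x_B)/j-\rho|_\infty\le t_j\quad\text{and}\quad\#\{i\in B:x_i\in W\}\le(\tfrac18+t_j)j\ \text{ for all }W\in\cW .
\]
Let $D_B$ be the event that $x_B$ is not typical, and put $\cD=D_{[n]}$. Then $\nu(\cD)\le e^{-Kn}$.

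Let $\nu_B=\nu(\,\cdot\,|x_{B^c})$. The block sum is constant under $\nu_B$. If it violates the first condition then $\nu_B(D_B)=1$. Otherwise, for large $j$, it lies in $j\cK'$ and \eqref{spread} gives $\nu_B(D_B)\le e^{-\sqrt j}$.

For large $j<n$ put $j'=j^2\wedge n$, so that $t_{j'}\le t_j/2$. Fix any $x$ and any $B'$ of size $j'$ with $x_{B'}$ typical. Hoeffding's inequality for sampling without replacement \cite{H} gives
\begin{equation}\label{hoeff}
\av_{B\subset B',\,|B|=j}\one_{D_B}(x)\le2(d+|\cW|)\,e^{-c\sqrt j}.
\end{equation}

\subsection{The recursion}
Write $f_B=\nu_B(f)$ and define
\[
h_j=\av_{|B|=j}\nu[\Psi(f,f_B)],\qquad b_j=\av_{|B|=j}\nu[\one_{D_B}\Psi(f,f_B)],\qquad \Lambda=\max_{m\le j\le n}\frac{h_j}j .
\]
In particular $\Ent f=h_n\le n\Lambda$.

\begin{Pro}\label{rec}
There is $C_0<\infty$ such that for all large $m$ and all $n\ge m$,
\[
\Lambda\le C_0\Big(\frac{h_m}m+n^2b_n\Big),\qquad b_m\le2m^{-3}\Lambda+n^2b_n .
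\]
The same holds if $\cW$ is replaced by the empty family, in which case $b_n=0$.
\end{Pro}

\begin{proof}
We first bound $b_j$ for $m\le j<n$. Let $B\subset B'$ have sizes $j$ and $j'$. Apply Lemma \ref{centre}(a) to $\nu_B$, with $\epsilon=e^{-\sqrt j}$ and $a'=f_{B'}$. Using \eqref{pyth} for the last term, we get
\[
\nu[\one_{D_B}\Psi(f,f_B)]\le C\sqrt j\,\Big\{\nu[\one_{D_B}\Psi(f,f_{B'})]+e^{-\sqrt j}\,\nu[\Psi(f,f_{B'})]\Big\}.
\]
The function $\Psi(f,f_{B'})$ does not depend on $B$. Average over $B\subset B'$ using \eqref{hoeff}, and then over $B'$. Since $h_{j'}\le j^2\Lambda$, for large $m$ this gives
\[
b_j\le j\,b_{j'}+j^{-3}\Lambda .
\]
Downward induction on $j$, distinguishing the cases $j'=j^2<n$ and $j'=n$, now yields
\begin{equation}\label{bj}
b_j\le2j^{-3}\Lambda+\frac{n^2}j\,b_n,\qquad m\le j\le n .
\end{equation}

Next, let $|B|=j>m$. For every $i\in B$,
\[
\Ent_{\nu_B}f=\nu_B[\Psi(f,f_{B\setminus i})]+\Ent_{\nu_B}\big(\nu_B[f|x_i]\big).
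\]
If the block sum satisfies the first condition of typicality, average over $i$ and apply Proposition \ref{sub}. This gives
\[
\Ent_{\nu_B}f\le\frac j{j-1}\big(1+Cj^{-9/8}\big)\av_{i\in B}\nu_B[\Psi(f,f_{B\setminus i})].
\]
The other fibres are contained in $D_B$, so they contribute at most $b_j$ to $h_j$. Hence
\[
\frac{h_j}j\le\big(1+Cj^{-9/8}\big)\frac{h_{j-1}}{j-1}+\frac{b_j}j .
\]
The product of the prefactors converges. Iterating and using \eqref{bj}, we find
\[
\Lambda\le C\big(h_m/m+m^{-3}\Lambda+n^2b_n\big),
\]
with $C$ independent of $m$. For large $m$ the middle term is absorbed.
\end{proof}

For the heat bath rule, convexity gives $\Ent(Pf)\le\Ent f-h_\ell$. Proposition \ref{rec}, with the empty family and $m=\ell$, therefore proves the last statement of Theorem \ref{entropy}.

\section{Proof of Theorem \ref{entropy}}

Set $\cG_A(f)=\Ent f-\Ent(P_Af)$ and $\cG(f)=\av_A\cG_A(f)$. By convexity and by invariance of $\nu$,
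\begin{gather}
\Ent(Pf)\le\Ent f-\cG(f),\label{convex}\\
\cG_A(f)=\int\nu(dx)\,P_A(x,dy)\,\Psi\big(f(y),P_Af(x)\big).\label{drop}
\end{gather}
It remains to compare $h_m$ with $\cG(f)$ for one large $m$. Constants may now depend on $\cW$ and $\delta$.

\subsection{Connecting typical blocks}
Let $\cC\subset M^m$ be the compact set of tuples that have a $\delta/2$-anchor.

\begin{Le}\label{connect}
For large $m$, any two typical $x,y\in M^m$ with $\Phi(x)=\Phi(y)$ are joined by a path in $\cC$ along which $\Phi$ is constant.
\end{Le}

\begin{proof}
The vectors $\phi(y_i)-\phi(x_i)$ are bounded and sum to zero. By the Steinitz lemma \cite{GS} they can be ordered so that every partial sum has norm at most $d$ times their maximal norm. In this order, move $x_i$ to $y_i$ inside $M$, one point at a time. We obtain a path $z(\tau)$ from $x$ to $y$ along which $e(\tau)=\Phi(z(\tau))-\Phi(x)$ is bounded independently of $m$.

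Each $z(\tau)$ shares at least $(m-1)/2$ coordinates with $x$ or with $y$. By typicality and \eqref{anchor}, any set of more than $m/4$ of these coordinates contains a $\delta$-anchor. So $z(\tau)$ has at least $m/(5r)$ disjoint $\delta$-anchors.

Put $J(z)=\sum_i\beta(z_i)^2D\phi(z_i)D\phi(z_i)^*$. Starting from $z(\tau)$, run for unit time the flow
\[
\dot z_i=-\beta(z_i)^2D\phi(z_i)^*J(z)^{-1}e(\tau).
\]
It preserves $M^m$ and satisfies $\dot\Phi=-e(\tau)$. As long as every point has moved by less than a constant depending on $\delta$, the anchors remain $\delta/2$-anchors. Then $J\ge cm$ and $|\dot z_i|\le C/m$. For large $m$ this persists up to time one. The endpoint lies in $\cC$ and in the required fibre. It depends continuously on $\tau$, and it equals $z(\tau)$ at both ends of the path.
\end{proof}

\subsection{The local estimate}
We record two properties of the rule. Let $z^\circ\in M^\ell$ have a $\delta/4$-anchor, and let $\lambda=\lambda_{\ell,\Phi(z^\circ)}$ have finite mass. Denote by $\bar P$ the update on this fibre. There is $c>0$, independent of $z^\circ$, such that
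\begin{equation}\label{accept}
\text{a move from $z^\circ$ is accepted with probability at least $c$,}
\end{equation}
and such that, for every subset $U$ of the fibre within distance $c$ of $z^\circ$,
\begin{equation}\label{localrule}
\int\lambda(dz)\,\bar P(z,dz')\,\Psi\big(f(z'),\bar Pf(z)\big)\ge c\,\inf_{a>0}\int_U\Psi(f,a)\,d\lambda .
\end{equation}
For the heat bath both are clear, since $\bar Pf$ is constant. For a local rule, the implicit function theorem shows that a small ball of fixed radius around $z^\circ$ has $\lambda$ measure bounded below. This gives \eqref{accept}. Restricting $z$ to this ball and $z'$ to $U$ gives \eqref{localrule}.

\begin{Pro}\label{local}
For large $m$ there is $C_m<\infty$ such that $h_m\le C_m\,\cG(f)+9b_m$.
\end{Pro}

\begin{proof}
Fix a block $B$ of size $m$ and one of its fibres, with coarea measure $\lambda$. Let $G$ be the set of typical points of the fibre. Let $S$ be the sum over $A\subset B$, $|A|=\ell$, of the integrals in \eqref{drop}, taken over this fibre with $\lambda$ in place of $\nu$. We claim that
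\begin{equation}\label{fibre}
\inf_{a>0}\int_G\Psi(f,a)\,d\lambda\le C_mS .
\end{equation}
Both sides are linear in $\lambda$, so \eqref{fibre} also holds for $\nu_B$. The proposition then follows from Lemma \ref{centre}(b) by averaging. Fibres with an atypical sum are accounted for by $b_m$.

Let $x\in\cC$ have anchor $R$. Among the local coordinates of the points in $R$ choose $d$ with a nonzero Jacobian minor. Call the other $km-d$ coordinates of $M^m$ \emph{free}. Together with $\Phi$ they identify a small neighbourhood $O$ of $x$ with the product of a ball in $\bbR^d$ and a box. The box is one sided in the normal direction at points of $\partial M$. If the fibre meets $O$, their intersection $U$ is a copy of the box, on which $\lambda$ is comparable to Lebesgue measure.

For each $i\notin R$ choose $A_i\supset R\cup\{i\}$ of size $\ell$. This is where we use $\ell\ge r+1$. Varying the free coordinates of the points in $A_i$ moves only $x_{A_i}$, within a small piece of an $\ell$-point fibre. Every free coordinate belongs to some $A_i$. We apply tensorization of entropy for Lebesgue measure on the box, and then \eqref{localrule} on each of these pieces. Since $\Psi\ge0$, the changes of measure cost only constants. With \eqref{fubini} we get
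\begin{equation}\label{chart}
\inf_{a>0}\int_U\Psi(f,a)\,d\lambda\le CS .
\end{equation}

Cover $\cC$ by finitely many open sets $O'_p$, each relatively compact in a neighbourhood $O_p$ as above. This cover does not depend on the fibre. Let $U_p$ be the trace of $O_p$ on the fibre, and let $a_p$ be the mean of $f$ on $U_p$. If the fibre meets $O_p'\cap O_q'$, then $\lambda(U_p\cap U_q)\ge c$. In that case \eqref{chart} and \eqref{psi} give $(\sqrt{a_p}-\sqrt{a_q})^2\le CS$.

By Lemma \ref{connect}, any two of the $O_p'$ that meet $G$ are linked by a chain of such overlaps. The chain has bounded length because the cover is finite. Let $a$ be the largest $a_p$ among the sets that meet $G$. For each of them, $\Psi(a_p,a)\le C(\sqrt a-\sqrt{a_p})^2\le CS$. Summing \eqref{pyth} over these sets proves \eqref{fibre}.
\end{proof}

Combining Propositions \ref{rec} and \ref{local} gives
\[
\Lambda\le C_0C_m\,\cG(f)+18\,C_0\,m^{-4}\Lambda+10\,C_0\,n^2b_n .
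\]
Fix $m$ so large that the middle term can be absorbed. Then $\Ent f\le Cn\,\cG(f)+Cn^3b_n$. For a probability density, $b_n=\nu[\one_\cD\Psi(f,1)]$. Together with \eqref{convex} this proves Theorem \ref{entropy}. \qed

\section{Proof of Theorem \ref{main}}

Let $\cD$ be the set constructed above, with $K+3$ in place of $K$. Put $\eta=e^{-K_1n}$. Let $\cN$ be the set of configurations in which some $r$ points have $\sigma<\eta$, or some $\ell$ points have $p_\ell(\Phi)\notin[\eta,\infty)$. Since $\Phi$ is bounded, $\mu^\ell(p_\ell(\Phi)<\eta)\le C\eta$. By \eqref{A} and \eqref{marg}, we can fix $K_1$ so that $\nu(\cN)\le e^{-(K+3)n}$.

Let $x(t)$ denote the chain and let $\tau$ be its hitting time of $\cD\cup\cN$. Define
\[
\cX=\{x:\ \mathbb P_x(\tau\le n^3)\le e^{-2n}\}.
\]
Stationarity and Markov's inequality give $\nu(\cX^c)\le2(n^3+1)e^{-(K+1)n}\le e^{-Kn}$.

\begin{Pro}\label{smooth}
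Let $x\in\cX$, $e^{-n/2}\le\varepsilon\le1/2$ and $T=\lceil C_1n\log(n/\varepsilon)\rceil$, with $C_1$ a large constant. Then $P^T(x,\cdot)\ge g\nu$ for a function $g$ with $0\le g\le\exp(Cn^5)$ and $\nu(g)\ge1-\varepsilon/2$.
\end{Pro}

We postpone the proof and deduce the theorem. Let $f_0=g/\nu(g)$ and $f_t=P^tf_0$, so that $f_t\le\exp(n^6)$. For $T+t\le n^3$,
\[
\nu[\one_\cD f_t]\le2\,\mathbb P_x(x(T+t)\in\cD)\le2e^{-2n}.
\]
Since $\Psi(f_t,1)\le n^6f_t+1$, iterating Theorem \ref{entropy} gives
\[
\Ent f_t\le(1-c/n)^t\,n^6+Cn^9e^{-2n}.
\]
This is at most $\varepsilon^2/2$ at some $t=O(n\log(n/\varepsilon))=O(n^2)$. By Pinsker's inequality, $\|P^{T+t}(x,\cdot)-\nu\|_{TV}\le\varepsilon$. The distance does not increase afterwards.

For the lower bound let $t\le a\,\ell^{-1}n\log n$. The number of indices never selected has mean $n(1-\ell/n)^t\to\infty$. Its variance is at most its mean, since the indicators are negatively correlated. So with probability tending to one $x_i(t)=x_i$ for some $i$. This event has $\nu$ measure zero by \eqref{marg}. \qed

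\subsection{Proof of Proposition \ref{smooth}}
Note that $T\le Cn^2$. Outside $\cN$, every subtuple $z$ of at least $r$ points has a pseudoinverse $L(z)^+$ with $L(z)^+L(z)=\mathrm{Id}$ and $\|L(z)^+\|\le1/\eta$.

\smallskip
\emph{Step 1: counting dimensions.} For $t\le\tau$ we define a subspace $V_t$ of the tangent space of $M^n$ at $x(t)$. It will contain the $d$-dimensional space $N_t=\operatorname{range}L(x(t))$. Let $V_0$ be the whole tangent space. If step $t$ is rejected, let $V_t=V_{t-1}$.

Suppose that step $t$ selects $A$, and let $z=x_A(t-1)$. Denote by $\Pi v$ the component of $v_A$ orthogonal to the range of $L(z)$. Call $A$ \emph{useful} if $\Pi$ has norm at least $\eta^2$ on $V_{t-1}$. In that case choose a unit vector $e$, orthogonal to the range of $L(z)$, such that $v\mapsto\langle e,v_A\rangle$ has norm at least $\eta^2$ on $V_{t-1}$. Let $V'\subset V_{t-1}$ be the kernel of this functional. If $A$ is not useful, let $V'=V_{t-1}$. If the move to $z'$ is accepted, set $V_t=SV'$, where
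\[
(Sv)_{A^c}=v_{A^c},\qquad(Sv)_A=L(z')L(z)^+v_A .
\]
We have $V'\supset N_{t-1}$ and $SN_{t-1}=N_t$, so $V_t\supset N_t$. The number $q_t=\dim V_t-d$ never increases, and it drops whenever a useful block is accepted.

Assume $t-1<\tau$ and $q=q_{t-1}\ge1$. Generate $A$ by choosing a uniform $r$-set $R$ and then adding $\ell-r\ge1$ indices. The space
\[
V_R=\{v\in V_{t-1}:\ L(x_R(t-1))^+v_R=0\}
\]
has dimension $q$. For $v\in V_R$ write $v_A=L(z)\theta+\Pi v$. Restricting to $R$ gives $|\theta|\le|\Pi v|/\eta$, and so $|v_A|\le C|\Pi v|/\eta$.

The orthogonal projection onto $V_R$ has $n$ diagonal blocks. Their traces are at most $k$ and sum to $q$, so at least $q/(2k)$ of them have trace at least $1/(2n)$. For each such index $i$ there is a unit $v\in V_R$ with $|v_i|^2\ge1/(2kn)$. If $A$ contains $i$, then $|\Pi v|\ge c\eta/\sqrt n\ge\eta^2$. Thus, given $R$, the block is useful with probability at least $q/(2kn)$.

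Since $x(t-1)\notin\cD$, Hoeffding's inequality and \eqref{anchor} show that a uniform $m$-subset contains a $\delta$-anchor with probability at least $1/2$. Hence $R$ contains one with probability at least $\frac12\binom mr^{-1}$. In that case \eqref{accept} applies. Altogether $q_t$ drops with conditional probability at least $cq/n$, and so
\[
\mathbb E_x[q_T;\ \tau\ge T]\le kn(1-c/n)^T .
\]
For large $C_1$ the event $E=\{\tau>T,\ q_T=0\}$ has probability at least $1-\varepsilon/2$.

\smallskip
\emph{Step 2: a lower bound on the Jacobian.} Work on $E$. Delete the rejected steps and number the others $1,\dots,T'$. Every index is updated at least once. Otherwise its tangent space would lie in $V_{T'}=N_{T'}$, whereas a nonzero vector of $N_{T'}$ cannot vanish at $r$ points.

A \emph{link} is a triple $(i,t,t')$, where $t<t'$ are consecutive updates of $i$. For $\theta_1,\dots,\theta_{T'}\in\bbR^d$ its \emph{defect} is the vector $\nabla\big((\theta_t-\theta_{t'})\cdot\phi\big)(x_i(t))$. We claim that
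\begin{equation}\label{rigid}
\text{if all defects have norm at most $1$, then}\quad\max_t|\theta_t-\theta_{T'}|\le e^{Cn^3}.
\end{equation}

Define $v_i(t)=\nabla(\theta_u\cdot\phi)(x_i(t))$. Here $u$ is the last update of $i$ up to time $t$, or the first update of $i$ if there has been none. In the notation of Step 1,
\[
v_A(t-1)=L(z)\theta_t+O(1),\qquad v_A(t)=L(z')\theta_t ,
\]
and the other components do not change. So $|v(t)-Sv(t-1)|\le C/\eta$, and $\|S\|\le C/\eta$.

Let $d_t=\dist(v(t),V_t)$, so that $d_0=0$. If $A$ is useful, the point $w\in V_{t-1}$ nearest to $v(t-1)$ satisfies $|\langle e,w_A\rangle|\le d_{t-1}+C$. It therefore lies within $(d_{t-1}+C)/\eta^2$ of $V'$. Whether or not $A$ is useful, we obtain
\[
d_t+1\le\eta^{-4}(d_{t-1}+1).
\]
Since $V_{T'}=N_{T'}$, there is $\theta_*$ with $|v(T')-L(x(T'))\theta_*|\le\eta^{-4T}$.

We now go backwards in time. Put $m_t=\max_{u\ge t}|\theta_u-\theta_*|$ and $m_{T'+1}=0$. Each index updated at time $t$ either is never updated again or starts a link. In both cases
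\[
\big|\nabla\big((\theta_t-\theta_*)\cdot\phi\big)(x_i(t))\big|\le\eta^{-4T}+Cm_{t+1}.
\]
Thus $m_t\le\eta^{-2}(\eta^{-4T}+m_{t+1})$, which gives $m_1\le\eta^{-7T}$. This proves \eqref{rigid}.

\smallskip
\emph{Step 3: the density.} Fix the sequence of blocks and the set of accepted steps. Let $z_t\in M^\ell$ be the values produced by the $t$-th accepted step, with block $A_t$, and put
\[
\Gamma_t=\Phi(z_t)-\Phi\big(x_{A_t}(t-1)\big).
\]
Outside $\cN$ we have $\kappa\le C/\eta$. Hence, on $E$, the law of $(z_1,\dots,z_{T'})$ is at most $(C/\eta)^T$ times the coarea measure $\prod_t\delta(\Gamma_t)\,\mu^\ell(dz_t)$.

Split the variables into the $n$ final values $y$ and the remaining values $w$, one for each link. The sum telescopes: $\sum_t\Gamma_t=\Phi(y)-s$. With $\Gamma=(\Gamma_1,\dots,\Gamma_{T'-1})$, the coarea measure is therefore
\[
\delta(\Phi(y)-s)\,\mu^n(dy)\ \delta\big(\Gamma(y,w)\big)\,\mu^{\ell T'-n}(dw)
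\]
on the set where $y$ is regular and $D_w\Gamma$ is onto. For $\theta_{T'}=0$, the gradient in $w$ of $\sum_t\theta_t\cdot\Gamma_t$ is exactly the vector of defects. So by \eqref{rigid}, on $E$ the smallest singular value of $D_w\Gamma$ is at least $\sigma_*=e^{-Cn^3}$.

Fix $y$. Cover $M$ by $O(h^{-k})$ convex chart domains of diameter at most $h=\sigma_*/n^{10}$. Their products cover the $w$ space by at most $\exp(Cn^5)$ convex pieces. Consider a piece containing a point $w^\circ$ at which the singular value bound holds. The second derivatives of $\phi$ are bounded, so on this piece $D_w\Gamma$ varies by less than half of its smallest singular value at $w^\circ$. Hence on every slice of the piece parallel to the row space of $D_w\Gamma(w^\circ)$, the map $\Gamma$ is injective, with Jacobian at least $(c\sigma_*)^{dT}$. The coarea measure of $\{\Gamma=0\}$ in the piece is thus at most $C^T(c\sigma_*)^{-dT}\le\exp(Cn^5)$.

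Sum over the pieces and over the $2^T$ acceptance patterns, and average over the blocks. We find that $\mathbb P_x(E,\ x(T)\in\cdot\,)$ has density at most $\exp(Cn^5)$ with respect to $\lambda_{n,s}=p_n(s)\nu$. Finally $p_n\le C$, because $p_j$ is bounded for some $j$ and convolution does not increase the supremum. \qed

\end{document}
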